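# On the number of maps needed to describe initially correlated open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional quantum system that starts out correlated with its bath is known to evolve under a combination of at most $d^2$ completely positive maps, each generated by a factorisable initial condition. We show that exponentially fewer maps of the same kind suffice at any fixed accuracy $\epsilon$, coupling strength $g$ and duration $T$. For arbitrary initial states and free Hamiltonians, $O(e^{4gT}\epsilon^{-2}\log(dM))$ maps reproduce any $M$ expectation values, uniformly over all local preparations of the system. If the bath coupling operators evolve analytically, as they do for spin lattices and for bosonic baths with a cutoff, the number of maps is independent of $d$, and the error is bounded in trace norm for every control sequence. For bounded couplings of this type, one set of maps can serve all initial states. We prove that the logarithm in the first bound is optimal, and that the exponent in the second has the optimal dependence on time and accuracy.

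## I. Introduction

Most tools for open quantum systems assume that the system $S$ and its bath $B$ are initially uncorrelated. The system then evolves under a completely positive trace preserving (CPTP) map. For a correlated initial state $\rho$ this description generally fails [1]. If a local operation $\mathcal R$ is applied to the system, followed by a joint evolution $U(t)$, one must instead compute

$$\rho_S^{\mathcal R}(t)=\mathrm{Tr}_B\big[U(t)\,(\mathcal R\otimes\mathrm{id})(\rho)\,U(t)^\dagger\big].\tag{1}$$

Paz-Silva, Hall and Wiseman [2] reduced this problem to the factorisable one. Every state has a *bath-positive* (B+) decomposition $\rho=\sum_{\alpha=1}^N X_\alpha\otimes\rho_\alpha$, with Hermitian $X_\alpha$, bath density operators $\rho_\alpha$, and $N\le d^2$. Consequently,

$$\rho_S^{\mathcal R}(t)=\sum_{\alpha=1}^N\phi_t^{(\alpha)}\big(\mathcal R(X_\alpha)\big),\qquad \phi_t^{(\alpha)}(X)=\mathrm{Tr}_B\big[U(t)(X\otimes\rho_\alpha)U(t)^\dagger\big].\tag{2}$$

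Smirne, Megier and Vacchini [3] proved that the least possible $N$ is the operator Schmidt rank of $\rho$. This equals $d^2$ for a generic state when the bath is large. They left open how to adapt the decomposition to the evolution. Here we show that doing so, with an arbitrarily small tolerance, removes most or all of the dependence on $d$.

### A. Summary of results

Our first result assumes only that the coupling has finite strength $g$. For any initial state and any $M$ measurement settings within a time $T$, Eq. (2) reproduces the expectation values to accuracy $\epsilon$, for all $\mathcal R$, with

$$N\le 2+272\,e^{4gT}\epsilon^{-2}\ln(2d^2M).\tag{3}$$

As in Ref. [2], the maps are generated by the true Hamiltonian, acting on states to which the bath can be steered. This is Theorem 1.

Our second result applies when the bath coupling operators vary at a finite rate $\Omega$. For a fixed number of couplings and fixed $\Omega/g$, the whole reduced state is reproduced in trace norm with

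$$N=e^{O(1+\kappa)},\qquad \kappa:=gT+\frac{\ln(1/\epsilon)}{\ln\!\big(e+\ln(1/\epsilon)/gT\big)}.\tag{4}$$

This number does not involve $d$, which may be infinite, and it grows more slowly than any power of $1/\epsilon$. The maps can even be chosen independently of the initial state, whereas those of Ref. [2] are guaranteed only for states related to $\rho$ by local operations. This is Theorem 2.

Our third result, Theorem 3, gives lower bounds. The factor $\ln d$ in Eq. (3) is optimal, and $\epsilon^{-2}$ is optimal up to a logarithm. In the setting of Eq. (4), the worst-case value of $\ln N$ is of order $\min\{\ln d,\kappa\}$. In particular, $N$ must grow as a power of $d$ if either $\epsilon\to0$ or $gT\to\infty$, so both the tolerance and the finite duration are needed.

### B. Practical motivation

B+ decompositions underlie master equations and stochastic unravellings for correlated initial states [4]. Each map is a separate dynamical problem, so a register of $n$ qubits generically poses $4^n$ of them. Suppose the register touches its bath through a boundary of fixed total strength. Then $O(n)$ maps give all $4^n$ Pauli expectation values, at polynomially many times and for polynomially many controls. If the bath is a spin lattice with a fixed number of contacts, $O(1)$ maps give the entire state.

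Infinite-dimensional systems are a second motivation. There, Ref. [2] requires positive operators $P_\alpha$ with $a\le\sum_\alpha\mathrm{Tr}[AP_\alpha]^2\le b$ for all Hermitian $A$ with $\mathrm{Tr}A^2=1$, where $a>0$. No such family exists. Indeed, for a projector $\Pi$ of any rank $n$, summing the lower bound over an orthonormal basis of operators on its range gives

$$an^2\le\sum_\alpha\mathrm{Tr}[(\Pi P_\alpha\Pi)^2]\le\sum_\alpha\mathrm{Tr}[\Pi P_\alpha]^2\le bn .$$

Ref. [3] avoids this condition but uses infinitely many maps. Theorem 2 provides finitely many, with an error bound.

## II. Approximate bath-positive decompositions

### A. General definition

We consider Hamiltonians

$$H(t)=H_S(t)+H_B+\sum_{k=1}^mA_k\otimes B_k,\qquad \|A_k\|\le1,\quad\|B_k\|\le g_k,\quad g:=\sum_kg_k,\tag{5}$$

with Hermitian $A_k,B_k$ and $g_k>0$. Here $\|\cdot\|$ is the operator norm, and $\|\cdot\|_1$ will denote the trace norm. Unbounded couplings are treated in Sec. III C. The term $H_S(t)$ enters only through its propagator $U_S(t)$, and may include instantaneous pulses.

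A *local operation* $\mathcal R$ is a completely positive, trace non-increasing map on the system. The output (1) is left unnormalised, so its trace is the probability that $\mathcal R$ succeeds. The marginals of $\rho$ are written $\rho_S$ and $\rho_B$.

**Definition 1** (B+ approximation). An $N$-term B+ approximation of $\rho$ is an operator $\tilde\rho=\sum_{\alpha=1}^NX_\alpha\otimes\rho_\alpha$, where the $\rho_\alpha$ are bath density operators and the $X_\alpha$ are Hermitian trace-class operators summing to $\rho_S$. Its prediction is

$$\tilde\rho_S^{\mathcal R}(t)=\sum_\alpha\phi_t^{(\alpha)}\big(\mathcal R(X_\alpha)\big),\tag{6}$$

with CPTP maps defined as in Eq. (2).

(i) It has *accuracy $\epsilon$ on $[0,T]$* if $\|\tilde\rho_S^{\mathcal R}(t)-\rho_S^{\mathcal R}(t)\|_1\le\epsilon$ for all $\mathcal R$ and all $t\in[0,T]$.

(ii) A *setting* $s$ consists of a system Hamiltonian, a time $t_s\in[0,T]$, and a system observable with $\|O_s\|\le1$. The approximation has *accuracy $\epsilon$ for $s$* if $|\mathrm{Tr}[O_s(\tilde\rho_S^{\mathcal R}(t_s)-\rho_S^{\mathcal R}(t_s))]|\le\epsilon$ for all $\mathcal R$.

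An exact decomposition has accuracy zero. Each upper bound below may therefore be replaced by its minimum with the operator Schmidt rank.

### B. Connection with bath correlators

For a joint trace-class operator $Z$ and a bath operator $Y$, write

$$Z[Y]:=\mathrm{Tr}_B[(1\otimes Y)Z].$$

Let $A_k(t)$ and $B_k(t)$ be the coupling operators in the interaction picture. A *path* $\omega$ of length $l\ge0$ is a list of labels $k_1,\dots,k_l$ and times $T\ge t_1\ge\dots\ge t_l\ge0$. To it we associate

$$A_\omega=(-i)^lA_{k_1}(t_1)\cdots A_{k_l}(t_l),\qquad B_\omega=B_{k_1}(t_1)\cdots B_{k_l}(t_l).$$

For a pair of paths $\mu=(\omega,\omega')$, put $Y_\mu=B_{\omega'}^\dagger B_\omega$. Expanding both $U(t)$ and $U(t)^\dagger$ in Dyson series gives

$$\mathrm{Tr}_B[U(t)ZU(t)^\dagger]=U_S(t)\left(\int_{\mu\le t}d\mu\;A_\omega\,Z[Y_\mu]\,A_{\omega'}^\dagger\right)U_S(t)^\dagger.\tag{7}$$

Here $\int d\mu$ sums over lengths and labels and integrates over times, and $\mu\le t$ restricts all times to $[0,t]$.

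Let $|\mu|$ be the total length of $\mu$, and $\gamma_\mu$ the product of the $g_k$ over its labels. Then $\|Y_\mu\|\le\gamma_\mu$, and

$$\int_{|\mu|=l}\gamma_\mu\,d\mu=\sum_{l'+l''=l}\frac{(gT)^l}{l'!\,l''!}=\frac{(2gT)^l}{l!}.\tag{8}$$

Local operations act on $Z[Y]$ directly and do not increase the trace norm. Hence

$$\|\tilde\rho_S^{\mathcal R}(t)-\rho_S^{\mathcal R}(t)\|_1\le\int d\mu\,\big\|\tilde\rho[Y_\mu]-\rho[Y_\mu]\big\|_1\tag{9}$$

for every $\mathcal R$, every $H_S$ and every $t\le T$. Thus $\tilde\rho$ need not be close to $\rho$. It only has to reproduce the correlators that the coupling can probe.

## III. Describing the dynamics with few maps

### A. Logarithmically many maps suffice for any bath

The idea is to compress the initial correlations by a random linear map. This is a noncommutative version of the Johnson–Lindenstrauss argument for the approximate rank of a matrix [5].

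We use Tropp's matrix Bernstein inequality (Theorem 6.2 of Ref. [6]). Let $\Delta_1,\dots,\Delta_n$ be independent Hermitian $D\times D$ random matrices with mean zero. If $\mathbb E\Delta_i^p\le\frac{p!}2R^{p-2}v\,\mathbb 1$ for all integers $p\ge2$, then

$$\Pr\Big[\lambda_{\max}\Big(\frac1n\sum_i\Delta_i\Big)\ge\epsilon\Big]\le D\exp\Big(-\frac{n\epsilon^2}{2v+2R\epsilon}\Big).\tag{10}$$

**Theorem 1.** *Let $d<\infty$ and $0<\epsilon\le1$. For every initial state $\rho$, every bath and coupling as in Eq. (5), and every list of $M$ settings, there is a B+ approximation with accuracy $\epsilon$ for all the settings and with*

$$N\le2+272\,e^{4gT}\epsilon^{-2}\ln(2d^2M)$$

*terms. Its bath states have the form $\mathrm{Tr}_S[(E_\alpha\otimes1)\rho]$ with $E_\alpha\ge0$.*

**Proof.** *Hermitian form of the expansion.* For Hermitian $Z$, Eq. (7) gives

$$\mathrm{Tr}\big[(O_s\otimes1)U(t_s)ZU(t_s)^\dagger\big]=\int d\nu(\mu)\,\mathrm{Tr}\big[a^s_\mu\,Z[b_\mu]\big],\tag{11}$$

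where $d\nu=\gamma_\mu d\mu$ and $b_\mu=Y_\mu/\gamma_\mu$. The operator $a_\mu^s$ is $A_{\omega'}^\dagger U_S(t_s)^\dagger O_sU_S(t_s)A_\omega$ for $\mu\le t_s$, and zero otherwise.

The left side is real, and

$$\mathrm{Re}\,\mathrm{Tr}\big[aZ[b]\big]=\mathrm{Tr}\big[(\mathrm{Re}\,a)Z[\mathrm{Re}\,b]\big]-\mathrm{Tr}\big[(\mathrm{Im}\,a)Z[\mathrm{Im}\,b]\big].$$

After doubling the index set, we may therefore take $a^s_\mu$ and $b_\mu$ to be Hermitian with norm at most one. By Eq. (8), $\nu$ then has total mass $2e^{2gT}$. Neither $\nu$ nor $b_\mu$ depends on $s$.

*Coordinates for the correlations.* Let $\chi=\rho-\rho_S\otimes\rho_B$. Positivity of $\rho$ gives $-2\rho_S\le\chi[b_\mu]\le2\rho_S$. Hence

$$\chi[b_\mu]=\rho_S^{1/2}c_\mu\rho_S^{1/2},\qquad c_\mu:=\rho_S^{-1/2}\chi[b_\mu]\rho_S^{-1/2},\qquad\|c_\mu\|\le2,$$

with inverses taken on the support of $\rho_S$.

The functions $\mu\mapsto\mathrm{Tr}[fc_\mu]$, with $f$ Hermitian, form a finite-dimensional real subspace of $L^2(\nu)$. Choose an orthonormal basis $u_j(\mu)=\mathrm{Tr}[f_jc_\mu]$ of this subspace, and define

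$$C_j=\int u_j(\mu)\,c_\mu\,d\nu,\qquad G_j^s=\int u_j(\mu)\,a^s_\mu\,d\nu .$$

Then $c_\mu=\sum_ju_j(\mu)C_j$ almost everywhere. Bessel's inequality, applied to the vector-valued functions $c_\mu|\varphi\rangle$ and $a^s_\mu|\varphi\rangle$, gives

$$\sum_jC_j^2\le8e^{2gT},\qquad\sum_j(G_j^s)^2\le2e^{2gT}.\tag{12}$$

Let $P_j$ be $\rho_S^{-1/2}f_j\rho_S^{-1/2}$, shifted by a multiple of the identity so that $\mathrm{Tr}[P_j\rho_S]=0$. Put $\eta_j=\mathrm{Tr}_S[(P_j\otimes1)\rho]$. Since $\chi[b_\mu]$ is traceless,

$$\mathrm{Tr}[\eta_jb_\mu]=\mathrm{Tr}\big[P_j\chi[b_\mu]\big]=u_j(\mu).\tag{13}$$

*The approximation.* For a real vector $\xi$, write $C(\xi)=\sum_j\xi_jC_j$, and similarly $G^s(\xi)$, $P(\xi)$ and $\eta(\xi)$. Draw independent standard Gaussian vectors $\xi^1,\dots,\xi^n$ and set

$$\tilde\rho=\rho_S\otimes\rho_B+\frac1n\sum_{i=1}^n\rho_S^{1/2}C(\xi^i)\rho_S^{1/2}\otimes\eta(\xi^i).\tag{14}$$

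Choose $\delta>0$ so that every $E_i=1+\delta P(\xi^i)$ is positive. Then $\rho_i=\rho_B+\delta\eta(\xi^i)=\mathrm{Tr}_S[(E_i\otimes1)\rho]$ is a density operator. With $X_i=\rho_S^{1/2}C(\xi^i)\rho_S^{1/2}/(n\delta)$, we have

$$\tilde\rho=\Big(\rho_S-\sum_iX_i\Big)\otimes\rho_B+\sum_iX_i\otimes\rho_i .$$

This is a B+ approximation with $n+1$ terms.

Let $|\psi\rangle=\sum_x\rho_S^{1/2}|x\rangle\otimes|x\rangle$ and $J_{\mathcal R}=(\mathcal R\otimes\mathrm{id})(|\psi\rangle\langle\psi|)$. This operator is positive, has trace at most one, and satisfies

$$\mathrm{Tr}\big[G\,\mathcal R(\rho_S^{1/2}C\rho_S^{1/2})\big]=\mathrm{Tr}[(G\otimes C^\top)J_{\mathcal R}].$$

Insert $Z=(\mathcal R\otimes\mathrm{id})(\tilde\rho-\rho)$ in Eq. (11) and use Eq. (13). The error for setting $s$ is then

$$\mathrm{Tr}\Big[J_{\mathcal R}\,\frac1n\sum_i\Delta^s(\xi^i)\Big],\qquad\Delta^s(\xi):=\sum_{j,j'}(\xi_j\xi_{j'}-\delta_{jj'})\,G^s_j\otimes C_{j'}^\top .\tag{15}$$

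A bound on the norm of this average of $d^2\times d^2$ matrices thus controls all $\mathcal R$ at once.

*Concentration.* By Wick's theorem, $\mathbb E\,\Delta^s(\xi)^p$ is a sum over those pairings of its $2p$ indices that have no pair inside a single factor $\Delta^s$. There are at most $(2p-1)!!\le2^pp!$ such pairings.

We bound each by a row–column argument, familiar from noncommutative Khintchine inequalities [7]. Each of the $2p$ positions carries a family $(K_j)$, equal to either $(G_j^s\otimes1)$ or $(1\otimes C_j^\top)$. Attach an auxiliary register to each pair. Replace the left member of the pair by $\sum_jK_j\otimes\langle j|$, and the right member by $\sum_jK_j\otimes|j\rangle$. The contribution of the pairing is the product of these $2p$ operators, each of norm $\|\sum_jK_j^2\|^{1/2}$. By Eq. (12), its norm is at most $\Gamma^p$, where $\Gamma=4e^{2gT}$.

Therefore $\|\mathbb E\,\Delta^s(\xi)^p\|\le p!(2\Gamma)^p$, and Eq. (10) applies to $\pm\Delta^s$ with $R=2\Gamma$ and $v=8\Gamma^2$. Since $\epsilon\le1\le\Gamma/4$, we have $2v+2R\epsilon\le17\Gamma^2=272e^{4gT}$. The probability that some setting has error above $\epsilon$ is at most

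$$2d^2M\exp\Big(-\frac{n\epsilon^2}{272\,e^{4gT}}\Big).$$

This is less than one for $n=\lfloor272e^{4gT}\epsilon^{-2}\ln(2d^2M)\rfloor+1$. ∎

### B. A dimension-independent set of maps describes the reduced state

We now assume that the time derivatives of the bath coupling operators satisfy

$$\|B_k^{(j)}(t)\|\le g_k\,j!\,\Omega^j\qquad(j=0,1,2,\dots)\tag{16}$$

for some $\Omega>0$. No such condition is placed on the system.

**Example 1** (Spin baths). Suppose that each $B_k$ and each term of $H_B$ acts on at most $\ell$ sites. Suppose also that the norms of the terms touching any one site sum to at most $J$. In a nested commutator of $B_k$ with $H_B$, the $j$th step acts on terms supported on at most $j\ell$ sites, and so costs a factor of at most $2j\ell J$. This standard estimate [8] gives Eq. (16) with $\Omega=2\ell J$, in any geometry and for any number of spins.

Under Eq. (16), the operators $Y_\mu$ lie close to a small subspace. Define

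$$\Lambda:=e\,m\Big(4+\frac{\Omega}{2g}\Big).$$

**Lemma 1.** *For every integer $K\ge4gT$ there is a space $\mathcal E$ of bath operators, containing the identity and closed under adjoints, such that*

$$\dim\mathcal E\le\frac{\Lambda^K}4,\qquad\int d\mu\,\inf_{Y\in\mathcal E}\|Y_\mu-Y\|\le\Big(\frac{4egT}K\Big)^K .$$

The proof is in Appendix A. The next theorem turns this subspace into physical bath states.

**Theorem 2.** *Assume Eq. (16), and let $K\ge4gT$ be an integer.*

*(a) For each bath density operator $\tau$ there are $N\le\Lambda^K$ bath states with the following property. Every initial state with $\rho_B\le\lambda\tau$ has a B+ approximation built from them, with accuracy $\sqrt\lambda\,(4egT/K)^K$ on $[0,T]$.*

*(b) There are $N\le\Lambda^K$ bath states from which every initial state has a B+ approximation with accuracy $(4e\Lambda gT/K)^K$ on $[0,T]$.*

*In both cases the system may have any dimension, finite or infinite, and the approximation does not depend on $H_S(t)$ or on the $A_k$.*

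**Proof.** (a) We use a projection of Mori type [9]. Consider the positive semidefinite form

$$\langle Y,Y'\rangle=\tfrac12\mathrm{Tr}[\tau(Y^\dagger Y'+Y'Y^\dagger)].$$

It is real on Hermitian operators, and its seminorm obeys $\|Y\|_\tau\le\|Y\|$. Apply the Gram–Schmidt procedure to a Hermitian basis of $\mathcal E$, discarding null vectors. This gives Hermitian orthonormal operators $e_0=1,e_1,\dots,e_r$, with $r<\dim\mathcal E$. The projection $\Pi Y=\sum_je_j\langle e_j,Y\rangle$ is a closest point of $\mathcal E$ to $Y$ in this seminorm.

For $j\ge1$ we have $\mathrm{Tr}[\tau e_j]=0$ and $\mathrm{Tr}[\tau e_j^2]=1$. Hence

$$\tau_j^\pm=\tfrac12(1\pm e_j)\,\tau\,(1\pm e_j)$$

are density operators, and $\langle e_j,Y\rangle=\frac12\mathrm{Tr}[(\tau_j^+-\tau_j^-)Y]$. It follows that

$$\tilde\rho=\rho_S\otimes\tau+\frac12\sum_{j=1}^r\rho[e_j]\otimes(\tau_j^+-\tau_j^-)\tag{17}$$

is a B+ approximation with $2r+1\le\Lambda^K$ terms, and that $\tilde\rho[Y]=\rho[\Pi Y]$.

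For $\|O\|\le1$, the Cauchy–Schwarz inequality bounds $|\mathrm{Tr}[\rho(O\otimes Y)]|^2$ by both $\mathrm{Tr}[\rho_BY^\dagger Y]$ and $\mathrm{Tr}[\rho_BYY^\dagger]$. Thus $\|\rho[Y]\|_1\le\sqrt\lambda\,\|Y\|_\tau$. By Eq. (9), the error is at most

$$\sqrt\lambda\int d\mu\,\inf_{Y\in\mathcal E}\|Y_\mu-Y\|_\tau ,\tag{18}$$

and Lemma 1 gives the claim.

(b) We use the maximal-determinant argument behind Auerbach's lemma. Let $h_1,\dots,h_N$ be a Hermitian basis of $\mathcal E$. Choose bath states $\rho_1,\dots,\rho_N$ for which $|\det(\mathrm{Tr}[\rho_\alpha h_\beta])|$ is at least half its supremum. The supremum is positive because states separate operators.

Let $F_\alpha\in\mathcal E$ be the Hermitian operators with $\mathrm{Tr}[\rho_\alpha F_\beta]=\delta_{\alpha\beta}$. For any state $\rho'$, Cramer's rule expresses $\mathrm{Tr}[\rho'F_\alpha]$ as the determinant with $\rho_\alpha$ replaced by $\rho'$, divided by the original determinant. Hence $\|F_\alpha\|\le2$.

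The map $\Pi Y=\sum_\alpha F_\alpha\mathrm{Tr}[\rho_\alpha Y]$ is therefore a projection onto $\mathcal E$ of norm at most $2N$. In particular, $\sum_\alpha F_\alpha=\Pi1=1$. So $\tilde\rho=\sum_\alpha\rho[F_\alpha]\otimes\rho_\alpha$ is a B+ approximation, with $\tilde\rho[Y]=\rho[\Pi Y]$, and

$$\big\|\tilde\rho[Y_\mu]-\rho[Y_\mu]\big\|_1\le\|\Pi Y_\mu-Y_\mu\|\le(1+2N)\inf_{Y\in\mathcal E}\|Y_\mu-Y\| .$$

Since $1+2N\le\Lambda^K$, Eq. (9) and Lemma 1 complete the proof. ∎

To obtain Eq. (4), take $\tau=\rho_B$ and $\lambda=1$. Put $L=\ln(1/\epsilon)$ and $y=L/gT$. The inequality $\ln(e+y)\le\sqrt{e+y}$ gives $\kappa/gT\ge\sqrt{(e+y)/e}$. As $18>4e^{3/2}$, the choice $K=\lceil18\kappa\rceil$ yields

$$(4egT/K)^K\le(e+y)^{-K/2}\le\epsilon .$$

Thus every initial state has a B+ approximation of accuracy $\epsilon$ on $[0,T]$ with

$$N\le\min\big\{d^2,\ \Lambda^{\lceil18\kappa\rceil}\big\}.\tag{19}$$

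For the universal maps of part (b), the count $\Lambda^{\lceil18\kappa\rceil}$ holds with $gT$ replaced by $\Lambda gT$ in $\kappa$.

The construction is also stable. For $\lambda=1$, Eq. (17) has $\sum_\alpha\|X_\alpha\|_1\le N$, so errors in the individual maps are amplified by a factor independent of $d$. Moreover, ancillas, intermediate measurements and feedback can be absorbed into $S$ and $H_S(t)$. The same bath states therefore describe multi-time experiments.

### C. Example: Bosonic baths

Let $H_B=\sum_\ell\Omega_\ell a_\ell^\dagger a_\ell$ and $B_k=\sum_\ell(h_{k\ell}a_\ell^\dagger+h_{k\ell}^*a_\ell)$, with any finite number of modes. Let $\tau$ be the thermal state at inverse temperature $\beta$. In place of the norm bounds on $B_k$, assume

$$2\sum_\ell|h_{k\ell}|^2\,\Omega_\ell^{2j}\coth(\beta\Omega_\ell/2)\le(g_k\,j!\,\Omega^j)^2\qquad(j\ge0).\tag{20}$$

This holds, for instance, if $\Omega$ is the highest mode frequency and $g_k^2=2\,\mathrm{Tr}[\tau B_k^2]$.

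Let $W$ be a product of $l$ operators of the form $B^{(j)}_{k_i}(t)/(j!\Omega^j)$. By Eq. (20), each factor has variance at most $g_{k_i}^2/2$ in $\tau$. Wick's theorem and the Cauchy–Schwarz inequality then give

$$\mathrm{Tr}[\tau W^\dagger W]\le(2l-1)!!\prod_i\frac{g_{k_i}^2}2\le l!\prod_ig_{k_i}^2,\tag{21}$$

and likewise for $WW^\dagger$.

On a purification of a state with $\rho_B\le\lambda\tau$, the $l$th Dyson term and the $l$th Duhamel remainder therefore have norm at most $\sqrt\lambda\,(gT)^l/\sqrt{l!}$. For the bath states $\tau_j^\pm$, Eq. (21) holds with $l!$ replaced by a constant times $(l+K)!$. The expansion (7) thus converges for all the states involved, and Eqs. (17) and (18) remain valid.

Appendix A bounds Eq. (18) in this case. For every integer $K\ge32g^2T^2$, at most $\Lambda^K$ maps describe all initial states with $\rho_B\le\lambda\tau$, with accuracy

$$\sqrt{2\lambda}\,\Big(\frac{32e\,g^2T^2}K\Big)^{K/2}.\tag{22}$$

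The bound is independent of $d$ and of the number of modes, and the joint state need not be Gaussian.

### D. Relation to other descriptions

Superchannels and linear assignment maps [10] encode correlated dynamics in a single object, which is in general not a CPTP map on system states. Equation (17) has the form of a correlated projection superoperator [11]. Here, however, the projection is applied only to the initial state, and the evolution is left exact.

Lemma 1 is close in spirit to low-rank approximations of propagators [12] and influence functionals [13]. Those methods approximate the evolution itself, and the result need not be physical. Theorems 1 and 2 instead supply bath density operators, so that each map is an exact CPTP evolution to which standard methods apply. Theorem 1 also needs no locality or regularity of either free Hamiltonian.

## IV. Optimality of the bounds

The lower bounds hold for any prediction of the form (6), even if the $\phi_t^{(\alpha)}$ are arbitrary Hermiticity-preserving linear maps.

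We use the following theorem of Alon [14]. Suppose that a real $r\times r$ matrix has diagonal entries of modulus at least $1/2$ and off-diagonal entries of modulus at most $\delta$, where $1/(2\sqrt r)\le\delta\le1/4$. Then its rank is at least $c_0\ln r/(\delta^2\ln(1/\delta))$, for an absolute constant $c_0>0$. For part (b) below we adapt the perfect-transfer chain [15], which also appears in lower bounds for Hamiltonian simulation [16].

**Theorem 3.** *Let $0<\epsilon\le1/16$. In each of the following cases there is a model with $H_S=H_B=0$, a classically correlated initial state, and a single setting, for which accuracy $\epsilon$ requires the stated number of maps.*

*(a) For $gT=\pi/2$ and $d\ge\epsilon^{-2}$ a power of two,*

$$N\ge\frac{c\,\ln d}{\epsilon^2\ln(1/\epsilon)},$$

*where $c>0$ is an absolute constant.*

*(b) For any $gT>0$ and any finite $d$, with $m=4$ couplings,*

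$$N\ge\tfrac1{16}\min\big\{2^{\kappa/16},\sqrt d\big\}.$$

**Proof.** *Reduction to matrix rank.* Let the system consist of an $n$-bit register and an ancilla with a distinguished state $|*\rangle$. Take

$$\rho=2^{-n}\sum_{x\in\{0,1\}^n}|x,*\rangle\langle x,*|\otimes|x\rangle\langle x|_B .$$

For a setting $(t,O)$, let $F(x,x')$ be the expectation value of $O$ at time $t$ for the initial state $|x',*\rangle|x\rangle_B$. Given an approximation, define the real matrix

$$\tilde F(x,x')=2^n\sum_{\alpha=1}^N\langle x,*|X_\alpha|x,*\rangle\;\mathrm{Tr}\big[O\,\phi_t^{(\alpha)}(|x',*\rangle\langle x',*|)\big],$$

which has rank at most $N$.

For a set of strings $\Sigma$ and a function $f$ on strings, consider the local operation with Kraus operators $|f(x),*\rangle\langle x,*|$, $x\in\Sigma$. The error of the prediction for this operation is $2^{-n}\sum_{x\in\Sigma}(\tilde F-F)(x,f(x))$.

Let $f(x)$ select an entry of largest modulus in row $x$ of $\tilde F-F$. Take $\Sigma$ to be first the rows where that entry is positive, and then the rows where it is negative. This gives

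$$2^{-n}\sum_x\max_{x'}|\tilde F(x,x')-F(x,x')|\le2\epsilon .$$

Hence there are $r\ge2^{n-1}$ *good* rows, in which every entry of $\tilde F$ is within $4\epsilon$ of the corresponding entry of $F$.

(a) Let the ancilla be a qubit with $|*\rangle=|0\rangle$, so that $d=2^{n+1}$. Take the coupling

$$V=g\sum_x\big(|x\rangle\langle x|\otimes\sigma_1\big)\otimes|x\rangle\langle x|_B=\frac g{2^n}\sum_{a\in\{0,1\}^n}(\sigma_3^a\otimes\sigma_1)\otimes\sigma_3^a ,$$

where $\sigma_1,\sigma_3$ are Pauli matrices and $\sigma_3^a|x\rangle=(-1)^{a\cdot x}|x\rangle$. The second form shows that $V$ has strength $g$.

At $gT=\pi/2$ the ancilla has flipped exactly when the register and the bath agree. Measuring its excitation gives $F(x,x')=\delta_{xx'}$. The claim follows from Alon's theorem, applied with $\delta=4\epsilon$ to the principal submatrix of $\tilde F$ on the $r\ge d/4$ good rows.

(b) Put $n=\lfloor\min\{\kappa/16,\frac12\log_2d\}\rfloor-1$. If $n<1$ the claim is trivial. Otherwise, let the ancilla and the bath each have a basis labelled by the binary strings of length at most $n$, with $*$ the empty string. The system then has dimension less than $2^{2n+1}\le d$, and can be padded with unused levels.

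For a bit $a$, define contractions $S_a$ on the ancilla and $D_a$ on the bath by

$$S_a|u\rangle=\frac{2\sqrt{(|u|+1)(n-|u|)}}{n+1}\,|ua\rangle,\qquad D_a|av\rangle=|v\rangle .$$

Here $S_a$ annihilates strings of length $n$, and $D_a$ annihilates strings that do not begin with $a$. The coupling

$$V=\frac g8\sum_a\big(S_a\otimes D_a+\mathrm{h.c.}\big)=\frac g4\sum_a\big(\mathrm{Re}\,S_a\otimes\mathrm{Re}\,D_a-\mathrm{Im}\,S_a\otimes\mathrm{Im}\,D_a\big)$$

has $m=4$ and strength $g$.

For each $x$, the span of the states $|x_1\cdots x_j\rangle|x_{j+1}\cdots x_n\rangle_B$, $0\le j\le n$, is invariant. On it, $V$ acts as $g/(2n+2)$ times a transverse component of a spin $n/2$. The whole string therefore reaches the ancilla with probability

$$p=\sin^{2n}\frac{gt}{4(n+1)} .$$

At $t=\min\{T,2\pi(n+1)/g\}$ this gives $p\ge\min\{1,\,gT/(2\pi(n+1))\}^{2n}$.

Recall that $L=\ln(1/\epsilon)$ and $y=L/gT$. Since $n+1\le\kappa/16$, either $n+1\le gT/8$ or $n+1\le L/(8\ln(e+y))$. In the first case $p=1$. In the second, $p\ge(e+y)^{-2n}\ge\epsilon^{1/4}$. In both cases $p\ge8\epsilon$.

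Now take $O=\sum_{x',u\in\{0,1\}^n}(-1)^{x'\cdot u}|x',u\rangle\langle x',u|$, so that $F(x,x')=p(-1)^{x\cdot x'}$. The $r$ good rows of $F$ are orthogonal, each with squared length $p^22^n$. The Eckart–Young theorem for the Frobenius norm gives

$$(r-N)\,p^22^n\le r\,2^n(4\epsilon)^2\le r\,2^np^2/4 .$$

Thus $N\ge3r/4\ge\frac38\,2^n$, which implies the claim. ∎

The model in part (b) satisfies Eq. (16) for every $\Omega>0$. Fix $m\ge4$ and $\Omega/g$, and let $N^*$ be the worst-case number of maps needed for accuracy $\epsilon\le1/16$ on $[0,T]$. Together with Eq. (19), part (b) gives

$$\tfrac1{16}\min\big\{\sqrt d,\ 2^{\kappa/16}\big\}\le N^*\le\min\big\{d^2,\ \Lambda^{\lceil18\kappa\rceil}\big\}.\tag{23}$$

This determines $\ln N^*$ to be $\min\{\ln d,\kappa\}$, up to constant factors and an additive constant. Since part (b) uses only one setting, it also shows that exponential growth with $gT$ is unavoidable in Theorem 1.

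## V. Conclusion

We have shown that the number of CPTP maps needed for an initially correlated system is governed mainly by the coupling, the duration and the accuracy. The count $d^2$ becomes logarithmic in $d$ for polynomially many measurement settings and any bounded coupling. It becomes independent of $d$ for the full reduced state when the bath couplings evolve analytically. The maps remain exact evolutions from factorisable initial conditions.

The improvement is asymptotic, and our constants give no advantage for a few qubits. We have bounded the number of maps, not the cost of computing each one. Two questions remain open for general baths. One is how many bath states are needed for accuracy in trace norm. The other is how small the weights $\|X_\alpha\|_1$ in Theorem 1 can be made.

## Appendix A: Constructing the subspace of bath operators

Divide $[0,T]$ into $n=\lceil K\Omega/4g\rceil$ equal intervals, with midpoints $s_i$. For $t$ in the $i$th interval, Taylor expansion gives

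$$B_k(t)=\sum_{j\ge0}[\Omega(t-s_i)]^j\,\hat B_{kij},\qquad\hat B_{kij}:=\frac{B_k^{(j)}(s_i)}{j!\,\Omega^j}.$$

Here $\|\hat B_{kij}\|\le g_k$ and $|\Omega(t-s_i)|\le q:=2gT/K\le1/2$. By Eq. (16), the Taylor remainder tends to zero in norm.

Substituting this series expands each $Y_\mu$ with $|\mu|=l$ into products of $l$ operators $\hat B_{kij}$. Call such a product a *word*, and define its *order* to be $l+j_1+\dots+j_l$. Let $\mathcal E$ be the span of all words of order less than $K$ that arise in this way. It contains the identity, which is the empty word. It is closed under adjoints, since taking the adjoint exchanges the two paths.

*Error.* Let $z\ge1$ satisfy $zq\le1/2$. Dropping the words of order at least $K$ gives

$$\inf_{Y\in\mathcal E}\|Y_\mu-Y\|\le\gamma_\mu\sum_{j_1,\dots,j_l}q^{\sum_ij_i}\,z^{\,l+\sum_ij_i-K}\le\gamma_\mu\,z^{-K}(2z)^l .\tag{A1}$$

By Eq. (8), the integral of this bound over $\mu$ is $z^{-K}e^{4gTz}$. The choice $z=K/4gT$ gives $(4egT/K)^K$.

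*Dimension.* Times are ordered along each path. The sequence of intervals in a word of length $l$ is therefore fixed by a multiset of $l$ elements drawn from $2n$ types, one for each path and interval. Including the labels $k$ and $j$, we obtain for $0<u<1/(m+1)$

$$\sum_{\text{words}}u^{\text{order}}\le\sum_l\binom{2n+l-1}{l}\Big(\frac{mu}{1-u}\Big)^l=\Big(1-\frac{mu}{1-u}\Big)^{-2n}.$$

Choose $u^{-1}=1+m(1+2n/K)$. The right side is then $(1+K/2n)^{2n}\le e^K$. Since $2n/K\le2+\Omega/2g$, we also have $u^{-1}\le\Lambda/e$. Hence

$$\dim\mathcal E\le e^Ku^{-(K-1)}\le e\,\Lambda^{K-1}\le\Lambda^K/4 .$$

This proves Lemma 1. ∎

*Bosonic baths.* The dimension count is unchanged. For each $l$, the Taylor series converge within the finite-dimensional space of polynomials of degree at most $l$ in the mode operators. By Eq. (21), the bound (A1) holds for $\|\cdot\|_\tau$ with an extra factor $\sqrt{l!}$. Using the Cauchy–Schwarz inequality, Eq. (18) is then at most

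$$\sqrt\lambda\,z^{-K}\sum_l\frac{(4gTz)^l}{\sqrt{l!}}\le\sqrt{2\lambda}\,z^{-K}e^{(4gTz)^2}.$$

For $K\ge32g^2T^2$, the value $z=\sqrt{K/2}/(4gT)$ satisfies $z\ge1$ and $zq\le1/2$. Substituting it gives Eq. (22).
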